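\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\cl}{cl}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\GF(2)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bfseries A short proof of the rank bound for bases and circuits\\[2pt]
in binary matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that a nonempty simple binary matroid \(M\) without coloops has
\(b(M)\) bases, \(d(M)\) circuits, and rank \(r(M)\). Fu recently proved that
\[
 2b(M)\ge(r(M)+1)d(M),
\]
and that only the Fano matroid attains equality. We give a short,
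self-contained proof of both statements. A recursion at a fixed basis
bounds all circuits with fewer than \(r(M)\) elements at once, and the
Cauchy--Schwarz inequality handles those with exactly \(r(M)\) elements.
The proof uses no isoperimetric inequality and no earlier comparison
between bases and circuits.
\end{abstract}

\section{Introduction}

Write \(r(M)\) for the rank of a matroid \(M\), and \(b(M)\) and \(d(M)\)
for its numbers of bases and circuits. The comparison of these two numbers
goes back to Quirk and Seymour, who obtained \(b(M)\ge d(M)\) for simple
graphic matroids \cite[p.~287]{Welsh1976}.
Oxley \cite[Theorems~2.1 and~3.1]{Oxley1983} proved that
\begin{equation}\label{eq:oxley}
 b(M)\ge2d(M)
\end{equation}
whenever \(M\) is simple and binary, and that
\(b(M)>\frac6{19}(r(M)+1)d(M)\) if \(M\) is also nonempty and has no
coloops. His paper records the conjecture that the last bound holds, in
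non-strict form, with \(\frac12\) in place of \(\frac6{19}\); see also
\cite[Conjecture~15.5.16]{Oxley2011}.
Fu \cite[Theorem~1.1]{Fu2026} recently confirmed this.

\begin{theorem}[Fu]\label{thm:rank}
If a nonempty simple binary matroid \(M\) has no coloops, then
\[
 2b(M)\ge(r(M)+1)d(M),
\]
and the two sides are equal exactly when \(M\) is isomorphic to the Fano
matroid \(F_7\).
\end{theorem}

The difficulty lies in the cosimple case. There Fu converts an
isoperimetric theorem of Ellis and Leader \cite{EllisLeader2018} into three
edge bounds for folded cubes. These lead to joint estimates for the three
largest circuit sizes, proved separately for rank four, rank five, and rank
at least six. The smaller circuits are absorbed by averaging the induction
hypothesis over all single-element deletions. The rest of that proof also
relies on \eqref{eq:oxley} and its equality case.

We prove Theorem~\ref{thm:rank} without folded cubes, without averaging over
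deletions, and without \eqref{eq:oxley}. Following Fu, we spread each circuit
over the bases at which it is fundamental. Two estimates are new.
The first, Lemma~\ref{lem:recursion}, bounds the weight at one basis by
induction on the rank. On its own it improves Oxley's constant
\(\frac6{19}\) to \(\frac38\), and in the cosimple case it controls all
circuits with fewer than \(r(M)\) elements. The second,
Lemma~\ref{lem:average}, spreads the \(r(M)\)-element circuits unevenly,
favouring the bases that lie in no spanning circuit. Only rank four needs
its own constants.

We retain a rank-two count from \cite{Fu2026} and the series-pair reductions
of \cite{Oxley1983,Fu2026}. Both are proved here, so nothing beyond textbook
matroid theory is assumed.

Section~\ref{sec:prelim} sets up the weights. Section~\ref{sec:weights}
contains the two estimates and settles the cosimple case, and
Section~\ref{sec:proof} deduces the theorem.

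\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

For undefined terms, see \cite{Oxley2011}. The set of bases of \(M\) is
\(\BB(M)\), and \(d_j(M)\) counts the circuits of size \(j\). The numbers of
bases and of circuits through an element \(v\) are \(b(M;v)\) and \(d(M;v)\).
A matroid is \emph{cosimple} if all its cocircuits have at least three
elements, and a cocircuit of size two is called a \emph{series pair}.
Cocircuits of a contraction of \(M\) are cocircuits of \(M\), so
contractions inherit both cosimplicity and the absence of coloops.
For \(X\subseteq E(M)\), the union of a basis of \(M|X\) and a basis of
\(M/X\) is a basis of \(M\). Hence
\begin{equation}\label{eq:product}
 b(M)\ge b(M|X)\,b(M/X).
\end{equation}

From now on, \emph{\(M\) is a nonempty simple binary matroid without
coloops}, \(E=E(M)\), and \(r=r(M)\ge2\). We view \(E\) as a set of nonzero
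vectors of \(\FF^r\). The circuits are then the minimal nonempty subsets of
\(E\) with sum zero.

\subsection{Counting by bases and circuits}

Fix a basis \(B\). For \(e\in E-B\), let \(C(e,B)\) be the fundamental
circuit of \(e\), and put
\[
 T_e\coloneqq B-C(e,B).
\]
Since \(e\) is the sum of \(B-T_e\), the sets \(T_e\) are distinct. Also,
\(|C(e,B)|=r+1-|T_e|\), so \(|T_e|\le r-2\). Let \(\eps_B\) and \(s_B\) be
the numbers of elements \(e\in E-B\) with \(|T_e|=0\) and \(|T_e|=1\),
respectively. Then \(\eps_B\le1\) and \(s_B\le r\).

For \(Z\subseteq B\), define
\begin{gather*}
 \beta(Z)\coloneqq b(M/(B-Z)),\qquad
 n(Z)\coloneqq(r+1-|Z|)\,\beta(Z),\\
 q(Z)\coloneqq\bigl|\{e\in E-B:Z\not\subseteq T_e\}\bigr|.
\end{gather*}
The matroid \(M/(B-Z)\) is represented by the \(B\)-coordinates indexed by
\(Z\), so it has rank \(|Z|\) and \(|Z|+q(Z)\) nonloops. In particular,
\(\beta(Z)=q(Z)+1\) when \(|Z|=1\). In general, \(\beta(Z)\) counts the bases
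\(B'\) of \(M\) with \(B-B'\subseteq Z\). As there are no coloops, every
element of \(Z\) can be exchanged out of \(B\), and therefore
\begin{equation}\label{eq:trivial}
 \beta(Z)\ge|Z|+1.
\end{equation}

The following weighting comes from \cite[Section~2.2]{Fu2026}. Let \(C\) be a
circuit. For each \(e\in C\), the bases \(B\) with \(C=C(e,B)\) are those
containing \(C-e\), and there are \(b(M/C)\) of them. Different elements
\(e\) give different bases. So \(C\) is fundamental at exactly
\(|C|\,b(M/C)\) bases, and this number equals \(n(T_e)\) whenever
\(C=C(e,B)\). For \(h\in\{0,1,2\}\), set
\[
 W_h(M;B)\coloneqq\sum_{e\in E-B,\ |T_e|\ge h}\frac1{n(T_e)}.
\]
Summing \(W_h(M;B)\) over all bases counts each circuit of size at most
\(r+1-h\) once. Likewise, \(\sum_B\eps_B=(r+1)d_{r+1}(M)\). Thus
\begin{equation}\label{eq:total}
 (r+1)d(M)=(r+1)d_r(M)+\sum_{B\in\BB(M)}\bigl(\eps_B+(r+1)W_2(M;B)\bigr).
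\end{equation}

\section{Weighted circuit bounds}\label{sec:weights}

We estimate the terms \(W_2(M;B)\) and \(d_r(M)\) of \eqref{eq:total} in
turn, and then add the results.

\subsection{Weights at a fixed basis}

Fix a basis \(B\). We split its fundamental circuits according to whether
they meet a set \(P\subseteq B\) of one or two elements, chosen as follows.

\begin{lemma}\label{lem:minimum}
Let \(r\ge4\) and \(h\in\{1,2\}\), and let \(P\) minimize \(\beta\) among the
\(h\)-element subsets of \(B\). Then \(n(Z)\ge n(P)\) for every
\(Z\subseteq B\) with \(h\le|Z|\le r-2\).
\end{lemma}
\begin{proof}
Put \(t=|Z|\). If \(B'\ne B\) is a basis, then \(B-B'\) is contained in at
most \(\binom{t-1}{h-1}\) of the \(h\)-element subsets of \(Z\). Hence
\(\binom{t-1}{h-1}(\beta(Z)-1)\ge\binom th(\beta(P)-1)\). Since
\(\beta(P)\ge h+1\) by \eqref{eq:trivial}, and \(h\le2\), we obtain
\[
 \beta(Z)\ge\beta(P)+(t-h)\frac{\beta(P)-1}h
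 \ge\beta(P)+(t-h)\frac{\beta(P)}3.
\]
Multiplying by \(r+1-t\ge3\) gives
\(n(Z)\ge(r+1-t)\beta(P)+(t-h)\beta(P)=n(P)\).
\end{proof}

Each circuit counted by \(W_h(M;B)\) therefore has weight at most \(1/n(P)\).
The point of the next proof is that those avoiding \(P\), however many there
are, together weigh less than \(8/3\) times this amount.

\begin{lemma}\label{lem:recursion}
The following hold for every basis \(B\) of \(M\).
\begin{enumerate}
\item[\(\mathrm{(i)}\)] \((r+1)W_0(M;B)<8/3\).
\item[\(\mathrm{(ii)}\)] Let \(r\), \(h\), and \(P\) be as in
Lemma~\ref{lem:minimum}, and let \(\ell\) be the number of elements
\(e\in E-B\) with \(|T_e|<h\). Then
\[
 W_h(M;B)<\frac{q(P)-\ell+8/3}{n(P)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts by induction on \(r\). If \(r\le3\), then every \(T_e\)
has at most one element. When \(|T_e|=1\), we have \(q(T_e)\ge s_B-1\), and
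so \(n(T_e)\ge rs_B\). Thus \((r+1)W_0(M;B)\le1+(r+1)/r<8/3\).

Let \(r\ge4\). We begin with (ii). The \(q(P)\) elements \(e\) with
\(P\not\subseteq T_e\) include the \(\ell\) elements with \(|T_e|<h\). By
Lemma~\ref{lem:minimum}, they contribute at most \((q(P)-\ell)/n(P)\) to
\(W_h(M;B)\). It remains to show that \(F\coloneqq\{e\in E-B:P\subseteq T_e\}\)
contributes less than \(8/(3n(P))\). We may assume \(F\ne\varnothing\). Put
\[
 Z\coloneqq\bigcap_{e\in F}T_e,\qquad N\coloneqq M|\bigl((B-Z)\cup F\bigr),
\]
and note that \(h\le|Z|\le r-2\). The set \(B-Z\) is a basis of \(N\) whose
fundamental circuits are the circuits \(C(e,B)\) with \(e\in F\). These cover
\(E(N)\), so \(N\) has no coloops. As \(r(N)=r-|Z|<r\), part (i) holds for
\(N\). For each of these circuits \(C\), applying \eqref{eq:product} to
\(M/C\) gives
\[
 b(M/C)\ge b(N/C)\,b(M/E(N))=b(N/C)\,\beta(Z).
\]
Using Lemma~\ref{lem:minimum} once more, we find
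\[
 \sum_{e\in F}\frac1{n(T_e)}\le\frac{W_0(N;B-Z)}{\beta(Z)}
 <\frac{8/3}{(r-|Z|+1)\beta(Z)}=\frac{8/3}{n(Z)}\le\frac{8/3}{n(P)}.
\]
This proves (ii).

For (i), apply (ii) with \(h=1\). Here \(\ell=\eps_B\) and
\(n(P)=r(q(P)+1)\), where \(q(P)\ge1\) by \eqref{eq:trivial}. Consequently,
\[
 (r+1)W_0(M;B)<\eps_B+\frac{r+1}r\cdot\frac{q(P)-\eps_B+8/3}{q(P)+1}
 \le\eps_B+\frac54\cdot\frac{11/3-\eps_B}2\le\frac83.\qedhere
\]
\end{proof}

Summing (i) over all bases already yields \(b(M)>\frac38(r+1)d(M)\).
To use (ii) with \(h=2\), we need to compare \(\beta(P)\) with \(q(P)\).
The required count is that of \cite[Lemma~3.1(i),(ii)]{Fu2026}.

\begin{lemma}\label{lem:rank-two}
If \(M\) is cosimple and \(P\) is any two-element subset of \(B\), then
\[
 \beta(P)\ge\max\{8,\ 3q(P)-3+2\eps_B\}.
\]
\end{lemma}
\begin{proof}
Let \(a_1\le a_2\le a_3\) be the multiplicities of the three nonzero vectors
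of \(\FF^2\) in \(M/(B-P)\). Their sum is \(q(P)+2\), and
\(\beta(P)=a_1a_2+a_1a_3+a_2a_3\). Also \(a_1+a_2\ge3\), since this is the
size of a cocircuit.

If \(a_1\ge1\), then \((a_1,a_2,a_3)\) arises from \((1,2,2)\) by \(q(P)-3\)
unit increments. Each raises \(a_1a_2+a_1a_3+a_2a_3\) by at least three, so
\(\beta(P)\ge8+3(q(P)-3)=3q(P)-1\ge8\).

If \(a_1=0\), then \(a_2,a_3\ge3\), so
\(\beta(P)\ge3(a_2+a_3)-9=3q(P)-3\ge9\). In this case \(\eps_B=0\), because
the two elements of \(P\) and an element \(e\) with \(T_e=\varnothing\) would
give all three nonzero vectors.
\end{proof}

\subsection{An averaging estimate}

Let \(r\ge4\). For a basis \(B\) with \(s_B\ge1\), define
\begin{equation}\label{eq:m}
 m_B\coloneqq
 \begin{cases}
 \frac45(s_B+4\eps_B),&r=4,\\[3pt]
 1+\frac{r-2}2(s_B-1+2\eps_B),&r\ge5,
 \end{cases}
 \qquad\qquad \lambda_B\coloneqq\frac{s_B}{m_B}.
\end{equation}
Put \(\lambda_B\coloneqq0\) if \(s_B=0\).

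\begin{lemma}\label{lem:average}
If \(r\ge4\), then \((r+1)d_r(M)\le\sum_{B\in\BB(M)}\lambda_B\).
\end{lemma}
\begin{proof}
Let each basis \(B\) give \(1/m_B\) to each of its \(s_B\) fundamental
circuits of size \(r\). We show that every \(r\)-element circuit \(C\)
receives at least \(r+1\).

The set \(U\coloneqq E-\cl_M(C)\) is a cocircuit, so \(u\coloneqq|U|\ge2\).
The circuit \(C\) is fundamental at the \(ru\) bases \((C-z)\cup\{y\}\) with
\(z\in C\) and \(y\in U\). Fix \(y\), and let \(\BB_y\) consist of the
corresponding \(r\) bases. It suffices to show that \(C\) receives at least
\((r+1)/u\) from \(\BB_y\).

For \(f\in U-y\), the vector \(f+y\) is nonzero and lies in the span of
\(C\). It is therefore the sum of exactly two subsets of \(C\), which are
nonempty and complementary. Call them the \emph{parts} of \(f\).
Consider the basis \(B=(C-z)\cup\{y\}\). If \(A\) is the part of \(f\)
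containing \(z\), then \(f\) is the sum of \((C-A)\cup\{y\}\), so
\(T_f=A-z\). Every other element \(e\in E-B\) lies in \(\cl_M(C)\) and so has
\(y\in T_e\). Among these, \(T_z=\{y\}\), and the rest have \(|T_e|\ge2\).
Hence, if the elements of \(U-y\) have \(k_i\) parts of size \(i\) in total,
then
\[
 \sum_{B\in\BB_y}\eps_B=k_1,\qquad \sum_{B\in\BB_y}(s_B-1)=2k_2.
\]

If \(r=4\), the parts of each \(f\) have sizes \(1,3\) or \(2,2\). Thus
\(k_1+k_2/2=u-1\), and
\[
 \sum_{B\in\BB_y}m_B=\frac45(4+2k_2+4k_1)=\frac{16u}5.
\]
If \(r\ge5\), each \(f\) has at most one part of size less than three. Thus
\(k_1+k_2\le u-1\), and
\[
 \sum_{B\in\BB_y}m_B=r+(r-2)(k_1+k_2)\le(r-2)u+2\le(r-1)u.
\]
In both cases \(\sum_{B\in\BB_y}m_B\le r^2u/(r+1)\). Since \(|\BB_y|=r\), the
Cauchy--Schwarz inequality gives \(\sum_{B\in\BB_y}1/m_B\ge(r+1)/u\).
\end{proof}

\subsection{The combined bound}

\begin{proposition}\label{prop:cosimple}
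If \(M\) is cosimple and \(r\ge4\), then \((r+1)d(M)<2b(M)\).
\end{proposition}
\begin{proof}
Fix a basis \(B\), drop the subscript \(B\), and write \(W=W_2(M;B)\).
By \eqref{eq:total} and Lemma~\ref{lem:average}, it is enough to prove
\begin{equation}\label{eq:target}
 \eps+\lambda+(r+1)W<2.
\end{equation}

\emph{Rank at least five.}
Apply Lemma~\ref{lem:recursion}(ii) with \(h=2\), so that \(\ell=\eps+s\) and
\(n(P)=(r-1)\beta(P)\). Using \((r+1)/(r-1)\le3/2\) and then
Lemma~\ref{lem:rank-two}, we get
\[
 (r+1)W<\frac{3q(P)-3\eps-3s+8}{2\beta(P)}
 \le\frac12+\frac{\max\{0,\,11-5\eps-3s\}}{16}.
\]
For \(s\ge1\), \eqref{eq:m} gives \(m\ge s\). If also \(\eps=1\), then
\(m=((r-2)s+r)/2\). This is at least \(4\), and it is at least \(2s\) because
\(s\le r\). We thus have the following bounds, and each column implies
\eqref{eq:target}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc}
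 &\multicolumn{2}{c|}{\eps=0}&\multicolumn{3}{c}{\eps=1}\\
 &s=0&s\ge1&s=0&s=1&s\ge2\\ \hline
 \lambda\le{}&0&1&0&1/4&1/2\\
 (r+1)W<{}&19/16&1&7/8&11/16&1/2
\end{array}
\]

\emph{Rank four.}
Let \(p\le\binom42=6\) be the number of elements \(e\in E-B\) with
\(|T_e|=2\). For each of them, no other set \(T_f\) contains \(T_e\), so
\(q(T_e)=p+s+\eps-1\). Lemma~\ref{lem:rank-two} gives
\[
 5W\le\frac53\cdot\frac p{\max\{8,\ 3p+3s+5\eps-6\}}.
\]
If \(s=0\), then \(\lambda=0\) and \(5W\le\frac53\cdot\frac59<1\).
If \(s\ge1\) and \(\eps=0\), then \(\lambda=\frac54\) and
\(5W\le\frac53\cdot\frac49<\frac34\).
If \(s\ge1\) and \(\eps=1\), then \(p\le6\) and \(s\le4\) give
\[
 \lambda+5W\le\frac{5s}{4(s+4)}+\frac{10}{3s+17}
 <\frac{5s}{4(s+4)}+\frac3{s+4}\le1.
\]
So \eqref{eq:target} holds in all three cases.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to deal with series pairs. The reductions below are Oxley's
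\cite[proof of Theorem~3.1]{Oxley1983}, and we apply them much as in
\cite[Section~4.2]{Fu2026}, but without assuming connectivity or
\eqref{eq:oxley}.

\subsection{Series-pair reductions}

\begin{lemma}\label{lem:series}
Let \(\{x,y\}\) be a series pair of \(M\).
\begin{enumerate}
\item[\(\mathrm{(i)}\)] If \(x+y\notin E\), then \(M/x\) is simple, has no
coloops, and satisfies \(d(M/x)=d(M)\).
\item[\(\mathrm{(ii)}\)] If \(v\coloneqq x+y\in E\), then
\(H\coloneqq M\backslash\{x,y\}\) has rank \(r-1\), has no coloop except
possibly \(v\), and satisfies
\[
 b(M)=2b(H)+b(H;v),\qquad d(M)=d(H)+d(H;v)+1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every circuit \(C\) of \(M\) contains both or neither of \(x\) and \(y\).
So the sets \(C-x\) are distinct and pairwise incomparable, and they are the
circuits of \(M/x\). In (i), no three-element circuit contains \(x\), so
\(M/x\) is simple. As a contraction of \(M\), it has no coloops.

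In (ii), \(E(H)\) is a hyperplane, so \(2b(H)\) bases of \(M\) contain exactly
one of \(x\) and \(y\). The other bases are the sets \((B-v)\cup\{x,y\}\)
with \(v\in B\in\BB(H)\). Since \(x+y=v\), the circuits of \(M\) are the
circuits of \(H\), the set \(\{x,y,v\}\), and the sets \((C-v)\cup\{x,y\}\),
where \(C\) is a circuit of \(H\) through \(v\). This list also shows that
every element of \(E(H)-v\) lies in a circuit of \(H\).
\end{proof}

The next inequality is proved by an injection in \cite[Lemma~4.2]{Fu2026},
where it is traced to \cite{Oxley1983}. In the form needed here, it follows
from the recursion.

\begin{lemma}\label{lem:pointed}
If \(r\ge3\) and \(v\in E\), then \(b(M;v)\ge d(M;v)+1\).
\end{lemma}
\begin{proof}
Let \(C\) be a circuit through \(v\). Among the bases at which \(C\) is
fundamental, the proportion containing \(v\) is \((|C|-1)/|C|\ge2/3\).
Some basis contains \(v\), so Lemma~\ref{lem:recursion}(i) gives
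\[
 \frac23\,d(M;v)\le\sum_{B\in\BB(M),\ v\in B}W_0(M;B)
 <\frac8{3(r+1)}\,b(M;v)\le\frac23\,b(M;v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

\begin{proof}
We argue by induction on \(r\). If \(r\le3\), then \(M\) is a restriction of
\(F_7\) without coloops. It is therefore one of \(U_{2,3}\), \(U_{3,4}\),
\(M(K_4\backslash e)\), \(M(K_4)\), and \(F_7\), for which \((b,d)\) equals
\((3,1)\), \((4,1)\), \((8,3)\), \((16,7)\), and \((28,14)\), respectively.
The bound holds for all five, with equality only for \(F_7\).

Let \(r\ge4\). We must show that \(2b(M)>(r+1)d(M)\). By
Proposition~\ref{prop:cosimple}, we may assume that \(M\) has a series pair
\(\{x,y\}\).

\emph{The case \(x+y\notin E\).}
Each circuit through \(x\) is \(C(x,B)\) for some basis \(B\) avoiding \(x\),
so \(d(M;x)\le b(M\backslash x)\). Removing the coloops of \(M\backslash x\),
which include \(y\), changes neither \(b\) nor \(d\). What remains is empty
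or is covered by the induction hypothesis, so
\(d(M\backslash x)<b(M\backslash x)\). Adding the two bounds gives
\(d(M)<2b(M\backslash x)\). By Lemma~\ref{lem:series}(i) and the induction
hypothesis for \(M/x\),
\[
 2b(M)=2b(M/x)+2b(M\backslash x)>r\,d(M)+d(M).
\]

\emph{The case \(x+y\in E\).}
Take \(v\) and \(H\) as in Lemma~\ref{lem:series}(ii). Suppose first that
\(v\) is a coloop of \(H\). Then \(N\coloneqq H\backslash v\) has rank
\(r-2\) and no coloops, and \(b(M)=3b(N)\), while \(d(M)=d(N)+1\).
Induction gives \(2b(N)\ge(r-1)d(N)\), and \eqref{eq:trivial}, applied to a
whole basis of \(N\), gives \(b(N)\ge r-1\). Hence
\[
 2b(M)=4b(N)+2b(N)\ge2(r-1)(d(N)+1)>(r+1)d(M).
\]

We may now assume that \(H\) has no coloops. If every circuit of \(H\)
contains \(v\), then by circuit elimination \(H\) has only one circuit, which
must be \(E(H)\). In that case \(b(M)=3r-1\) and \(d(M)=3\), and the strict
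bound holds.

Otherwise \(d(H\backslash v)\ge1\). Lemma~\ref{lem:series}(ii), together with
Lemma~\ref{lem:pointed} for \(H\) and the identity
\(d(H;v)=d(H)-d(H\backslash v)\), yields
\[
 2b(M)-(r+1)d(M)\ge2\bigl(2b(H)-r\,d(H)\bigr)
 +(r-1)\bigl(d(H\backslash v)-1\bigr).
\]
The second term is nonnegative. By induction, the first is positive unless
\(H\cong F_7\). If \(H\cong F_7\), the first term is zero and the second is
positive, since \(d(H\backslash v)=7\). This completes the induction.
\end{proof}

\end{document}
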